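\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ot}{\mathrm{O}(2)}
\newcommand{\loli}{\multimap}
\newcommand{\oc}{{!}}
\newcommand{\qubit}{\mathbf{qubit}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\new}{\mathtt{new}}
\newcommand{\meas}{\mathtt{meas}}
\newcommand{\pick}{\mathtt{choose}}
\newcommand{\den}[1]{\llbracket #1\rrbracket}
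\newcommand{\red}[1]{\overline{\llbracket #1\rrbracket}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Halt}{Halt}

\title{\bf Full Abstraction for the Quantum Lambda Calculus\\
over an Arbitrary Gate Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The quantitative model of Pagani, Selinger and Valiron is adequate for the
quantum lambda calculus whatever its gates, and it is known to be fully
abstract when enough gates are present. We determine exactly when this
happens. The model is fully abstract if and only if some gate is not a
monomial matrix and the gates have no common symmetry among the nontrivial
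rotations and reflections of the Bloch sphere that fix its poles. A single
one-qubit Clifford gate can therefore be enough, while the Toffoli and
Hadamard gates together are not. For every gate set containing a non-monomial
gate, we construct a fully abstract semantics. We also characterize the
extensions of a gate set that preserve observational equivalence, and those
that preserve the observational preorder.
\end{abstract}

\section{Introduction}

An adequate model of a programming language predicts the outcome of each
complete program. A fully abstract model also identifies any two pieces of
code that no program can tell apart. The second property depends on which
programs can be written. In a quantum language, this is governed by a
parameter that usually stays in the background: the set of gates.

Higher-order quantum semantics has approached full abstraction in three steps.
Selinger and Valiron \cite{SV} first obtained it for a strictly linear
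language. Pagani, Selinger and Valiron \cite{PSV} then built a quantitative
model of the calculus with duplicable functions, recursion and lists. Their
main theorem is adequacy, and they left full abstraction open. Finally,
Clairambault and de Visme \cite{CdV} proved that this model is fully abstract,
and Tsukada and Asada \cite{TA} gave a fully abstract model of a calculus with
recursive types. These full abstraction theorems concern calculi with enough
gates to perform tomography; in \cite{TA}, every unitary matrix is a constant.
For first-order programs, the restriction to stabilizer operations is treated
in \cite{BC}. To our knowledge, it has not been determined which gate sets
support full abstraction at higher order, or what the semantics should be for
the others.

The choice of gates does matter. Let $f$ be a duplicable function that returns
a qubit, and consider two terms that call $f$ twice. The first measures the
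observable $Y\otimes Y$ on the two results, and halts if the outcome is $-1$.
The second discards the results and halts with probability $\frac12$. Both can
be written with the Hadamard and controlled-not gates, and their denotations
differ. If $f$ returns the state $\rho$, they halt with probabilities
$\frac12(1-\tr(Y\rho)^2)$ and $\frac12$. These agree for every real $\rho$, and
we shall see that no context with real gates separates the two terms. This
includes contexts over the Toffoli and Hadamard gates, which are universal for
computation \cite{Shi}.

\medskip\noindent
{\bf Our contribution.}\quad
To a gate set $G$ we attach a group $K(G)$, consisting of the rotations and
reflections of the Bloch sphere that fix the poles and commute with the gates.
We call $G$ \emph{classical} if all its gates are monomial matrices, that is,
permutation matrices with phases. Our main result is that the model of
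\cite{PSV} is fully abstract for the calculus over $G$ \emph{if and only if
$G$ is not classical and $K(G)$ is trivial} (Theorem~\ref{th:criterion}). No
assumption of finiteness, universality or closure under inverses is made, and
the condition can be read off the entries of the gates.

We derive this from a semantics that is fully abstract for \emph{every}
non-classical gate set (Theorem~\ref{th:fa}). The reason it differs from the
original model is that a duplicable function cannot capture a qubit, and so
cannot share a quantum reference frame with its caller. Each call is therefore
invariant under $K(G)$ on its own, and the exponential must be built on the
invariant elements only.

We then settle the effect of adding gates. Observational equivalence is
preserved exactly when the gate set stays in the same class of a short list,
essentially the list of closed subgroups of $\Ot$ (Theorem~\ref{th:cons}). The
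observational preorder is preserved exactly when the old programs can
approximate the new gates (Theorem~\ref{th:preorder}).

Two of our tools are borrowed. Testing a term with formal parameters is the
method of Ehrhard, Pagani and Tasson \cite{EPT}, brought to the quantum setting
in \cite{CdV}. For gate sets that visibly allow tomography, our positive result
is close to that of \cite{CdV}. Recovering a group from an algebra of tensors
is due to Schrijver \cite{Sch}. His theorem assumes closure under contraction,
and our main first-order step is to obtain contractions from the gates
(Lemma~\ref{lem:cup}). The example above is related to the failure of local
tomography in real and other symmetric quantum theories \cite{HW,SGES}, and to
the role of independent sources in \cite{Renou}.

\medskip\noindent
{\bf Outline.}\quad
Section~\ref{sec:back} recalls the calculus and its model.
Section~\ref{sec:gates} computes the linear span of the circuits over a gate
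set. Section~\ref{sec:sem} defines the new semantics and proves it sound, and
Section~\ref{sec:fa} proves the full abstraction theorems.
Section~\ref{sec:add} studies extensions of the gate set.

\section{Background}\label{sec:back}

\subsection{The quantum lambda calculus}

We use the call-by-value calculus of \cite{PSV}, with its typing and reduction
rules unchanged. Its types are
\[
A,B::=\qubit\mid\one\mid A\otimes B\mid A\oplus B\mid A^\ell\mid A\loli B
\mid\oc(A\loli B),
\]
where $A^\ell$ is the type of lists. Besides the usual constructs for these
types, it has $\mathtt{letrec}$, constants $\new$ and $\meas$ for preparation
and measurement in the computational basis, and constants $U$ for unitary
gates. Variables of $\oc$-type may be copied or dropped, and all others are
linear. A value of function type $F$ may be promoted to type $\oc F$ if its free
variables have $\oc$-types. A typing judgement is always taken together with
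its derivation.

We write $\Q^n$ for $\qubit^{\otimes n}$, with $\Q^0=\one$, and $()$ for the
unit value. The letter $W$ ranges over values. In any context and at any type
there is a divergent term $\Omega$, which passes its linear variables to the
function defined by $\mathtt{letrec}\ f\,x=f\,x$. A \emph{program} is a closed
term $P$ of type $\one$, and $\Halt(P)$ is its probability of termination.

\subsection{The quantitative model}\label{sec:model}

Let $\Hm$ be the real space of Hermitian $2\times2$ matrices, with inner
product $\tr(AB)$ and orthogonal basis the Pauli matrices $I,X,Y,Z$. Then
$\Hm^{\otimes n}$ is the space of Hermitian matrices on $n$ qubits, and a gate
$U$ acts on it by $\Ad_U(\rho)=U\rho U^*$. We need the following description of
the model of \cite[Section~4]{PSV}.

A type $A$ has a countable set of \emph{points}. Each point $a$ carries a
finite-dimensional real space $A_a$, made of the Hermitian matrices of some
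size that are invariant under some permutation group. A morphism from $A$ to
$B$ is a matrix indexed by points. An entry is either \emph{finite}, that is, a
completely positive map, which we regard as a linear map $A_a\to B_b$, or an
infinite element added by an order completion. The finite entries form a
down-closed set. Hence a countable sum, or the supremum of an increasing
sequence, is an ordinary limit whenever it is finite.

The types $\qubit$ and $\one$ have one point each, with spaces $\Hm$ and $\R$.
Sums are interpreted by disjoint union, and $A^\ell$ by
$\bigoplus_kA^{\otimes k}$. The points of $A\otimes B$ and of $A\loli B$ are
pairs $(a,b)$. Their spaces are $A_a\otimes B_b$ and, through the evaluation
map, $\Lin(A_a,B_b)$.

The type $\oc F$ is the free commutative comonoid on $F$. Its points are the
finite multisets $\mu$ of points of $F$, and $(\oc F)_\mu$ is the space of
symmetric tensors in
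\begin{equation}\label{eq:bang}
\bigoplus_{[c_1,\dots,c_k]=\mu}F_{c_1}\otimes\dots\otimes F_{c_k},
\end{equation}
where the sum is over the sequences that enumerate $\mu$. Weakening and
dereliction are the projections on degrees $0$ and $1$. Contraction regards a
symmetric tensor of degree $k+l$ as an element of the tensor product of degrees
$k$ and $l$. The promotion of $f:\oc\Delta\to F$ is, in degree $k$, the
$k$-fold contraction followed by $f^{\otimes k}$. In particular, a closed value
with denotation $x$ is promoted to $(x^{\otimes k})_{k\in\N}$.

The denotation $\den M$ of a term is built compositionally from these
operations, and $\mathtt{letrec}$ is interpreted by the supremum of its finite
unfoldings. We use two results about this interpretation.

\begin{theorem}[{\cite[Sections~5 and~6]{PSV}}]\label{th:psv}
For every program $P$, we have $\den P=\Halt(P)$. For every typed term $M$, all
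entries of $\den M$ are finite.
\end{theorem}

\subsection{Observational equivalence}

A \emph{gate set} $G$ is any set of unitary matrices, each acting on some
number $n\geq1$ of qubits. A \emph{$G$-term} is a term whose gates lie in $G$.
A \emph{$G$-context} is a $G$-program with a typed hole, which does not count
as a value.

\begin{definition}
For $G$-terms $\Gamma\vdash M,N:A$, write $M\lesssim_GN$ if
$\Halt(C[M])\leq\Halt(C[N])$ for all $G$-contexts $C$, and $M\simeq_GN$ if this
holds in both directions. The model is \emph{fully abstract for $G$} if, for
all such terms, $M\simeq_GN$ is equivalent to $\den M=\den N$.
\end{definition}

\section{Gate sets and their symmetries}\label{sec:gates}

\subsection{Two invariants}

Let $\Ot$ be the group of orthogonal maps of $\Hm$ that fix $I$ and $Z$. With
$r_\theta=\mathrm{diag}(1,e^{i\theta})$, its elements are the rotations
$\rho\mapsto r_\theta\rho r_\theta^*$ and the reflections
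$\rho\mapsto r_\theta\rho^Tr_\theta^*$. An element $g$ acts on
$\Hm^{\otimes n}$ as $g^{\otimes n}$.

\begin{definition}
The \emph{symmetry group} $K(G)$ is the closed subgroup of those $g\in\Ot$
whose action commutes with $\Ad_U$ for all $U\in G$.
\end{definition}

Two unitaries have the same $\Ad$ just when they are proportional, so this is
easy to compute. The rotation of angle $\theta$ lies in $K(G)$ if and only if,
for each gate $U$, the number $e^{i\theta(|x|-|y|)}$ is the same for all nonzero
entries $U_{xy}$. Here $|x|$ is the Hamming weight. The reflection of angle
$\theta$ lies in $K(G)$ if and only if each gate is real up to a global phase
when every qubit is given the basis $\ket0,e^{i\theta/2}\ket1$.

\begin{definition}
The gate set $G$ is \emph{classical} if each gate is monomial, that is, has one
nonzero entry in each column. It is \emph{planar} if it is not classical and
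there is a three-dimensional space $L\subset\Hm$, containing $I$ and $Z$, such
that each gate is a permutation of wires composed with a tensor product of
one-qubit unitaries $u$ satisfying $\Ad_uL=L$. We put
\[
V(G)=\begin{cases}
\Span(I,Z)&\text{if $G$ is classical,}\\
L&\text{if $G$ is planar,}\\
\Hm&\text{otherwise.}
\end{cases}
\]
\end{definition}

In the planar case some factor $u$ is not monomial, so $L=\Span(I,Z,uZu^*)$ is
unique. When $G$ is understood, we write $V$ and $K$. A superscript $K$ denotes
the subspace of vectors fixed by $K$.

\begin{example}\label{ex:groups}
Let $H$ be the Hadamard gate and $S=\mathrm{diag}(1,i)$. The set $\{H\}$ is
planar. For the Toffoli and Hadamard gates, $V=\Hm$ and $K$ consists of the
identity and the transposition. The gate $SH$ permutes $X,Y,Z$ cyclically, so
$\{SH\}$ has $V=\Hm$ and trivial $K$.

Up to conjugation by a rotation, the closed subgroups of $\Ot$ are
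$\mathbb Z_m$, the dihedral groups $\mathbb D_m$ of order $2m$ (for $m\geq1$),
$\mathrm{SO}(2)$ and $\Ot$. All occur with $V=\Hm$. Let $R$ be the real
rotation by $\pi/4$ in the plane spanned by $\ket{01}$ and $\ket{10}$. Let
$N_m$ exchange $\ket{0\,0^m}$ and $\ket{0\,1^m}$. Both gates fix the other basis
vectors. Then $\{R\}$, $\{R,S\}$, $\{R,N_m\}$ and $\{R,N_m,S\}$ have the groups
$\Ot$, $\mathrm{SO}(2)$, $\mathbb D_m$ and $\mathbb Z_m$, respectively.
\end{example}

\subsection{The span of the circuits}

Write $f^\dagger$ for the adjoint of a linear map, so that
$s^\dagger=\langle s,-\rangle$ for a vector $s$. Let $E_x=\ket x\langle x|$. A
\emph{circuit} is a map $\Hm^{\otimes m}\to\Hm^{\otimes n}$ built by composition
and tensor product from identities, wire permutations, the maps $\Ad_U$ with
$U\in G$, the states $E_0,E_1$ and the effects $E_0^\dagger,E_1^\dagger$. Each
circuit is the denotation of a $G$-term, since an effect can be implemented by
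measuring and then diverging on the wrong outcome. Let $\Cc(m,n)$ be the real
span of the circuits, and let
\[
\Ss_n=\Ss_n(G)=\Cc(0,n)\subseteq\Hm^{\otimes n}.
\]

\begin{lemma}\label{lem:easy}
Every element of $\Cc(m,n)$ commutes with $K$, maps $V^{\otimes m}$ into
$V^{\otimes n}$, and has its adjoint in $\Cc(n,m)$.
\end{lemma}

\begin{proof}
It suffices to check the generators. The only point to note is that
$\Ad_U^\dagger=\Ad_U^{-1}$ is a polynomial in $\Ad_U$.
\end{proof}

For a subspace $L\subseteq\Hm$ with orthonormal basis $(v_i)$, put
$\iota_L=\sum_iv_i\otimes v_i$. If we view $\Hm\otimes\Hm$ as the space of
operators on $\Hm$, this is the orthogonal projection onto $L$. Once
$\iota_\Hm$ lies in $\Ss_2$, we can bend and contract wires inside $\Cc$. The
next lemma provides this tensor, even when no gate creates entanglement.

\begin{lemma}\label{lem:cup}
If $G$ is neither classical nor planar, then $\iota_\Hm\in\Ss_2$.
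\end{lemma}

\begin{proof}
For $A\in\Hm^{\otimes n}$, let $J_A(B)=\frac12(AB+BA)$. Call $A$
\emph{available} if there is a nonzero $R\in\Hm$ with $R\otimes R\in\Ss_2$ such
that the map $B\mapsto J_A(B)\otimes R$ lies in $\Cc(n,n+1)$.

\emph{Step 1: three facts about available matrices.}
\begin{enumerate}
\item[(a)] Suppose that $P\in\Hm$ is traceless, $P^2=I$ and
$P\otimes P\in\Ss_2$. Then $P_i$, the matrix acting as $P$ on qubit $i$ and as
$I$ elsewhere, is available. Indeed, the map $B\mapsto\tr(PB)P$ lies in
$\Cc(1,1)$, being half of $((P\otimes P)^\dagger\otimes\id)(B\otimes P\otimes P)$.
So does $B \mapsto \tr(B)I$. We may take $R=P$, because
\[
J_P(B)\otimes P=\tfrac12\tr(B)\,P\otimes P+\tfrac12\,I\otimes\tr(PB)P,
\]
and $J_{P_i}$ acts as $J_P$ on wire $i$ and as the identity elsewhere. In
particular, $Z_i$ is available.
\item[(b)] If $A$ is available and $U\in G$ has the same arity, then $UAU^*$ is
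available, since $J_{UAU^*}=\Ad_UJ_A\Ad_U^{-1}$.
\item[(c)] If $A$ is available, any map built by composition and tensor product
from elements of $\Cc$ and exactly two copies of $J_A$ lies in $\Cc$. We use
$J_A\otimes R$ twice and remove the two extra wires with
$(R\otimes R)^\dagger$, which only contributes a positive factor.
\end{enumerate}

\emph{Step 2: the largest range.}
Among the elements of $\Ss_2$ that are symmetric and positive semidefinite as
operators on $\Hm$, choose $\gamma$ whose range $L$ has the largest dimension.
Such elements are closed under sums, so $L$ contains the range of each of them.
Taking $E_0\otimes E_0+E_1\otimes E_1$ shows that $I,Z\in L$. The operator
$\gamma^2=(\gamma^\dagger\otimes\id)(\id\otimes\gamma)$ lies in $\Cc(1,1)$.
Choose a polynomial $p$ with $p(\lambda^2)=1/\lambda$ for each nonzero
eigenvalue $\lambda$ of $\gamma$. Then
$\iota_L=(p(\gamma^2)\otimes\id)\gamma$ lies in $\Ss_2$.

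We claim that every available $A$ lies in $L^{\otimes n}$. Write
$A=\sum_PP\otimes A_P$, where $P$ ranges over the Pauli matrices. Prepare
$A=J_A(I^{\otimes n})$, and add a new wire in the state $I$. Apply $J_A$ to the
new wire together with wires $2,\dots,n$, and then trace out wires
$2,\dots,n$. By (c), the result
\[
\sum_{P,Q}\tr(A_PA_Q)\,P\otimes Q
\]
lies in $\Ss_2$. It is a Gram matrix, hence positive semidefinite, and its
range is the least subspace $L'$ with $A\in L'\otimes\Hm^{\otimes(n-1)}$. Thus
$L'\subseteq L$. The same argument applies to every wire, which proves the
claim.

Since $G$ is not classical, some $UZ_iU^*$ with $U\in G$ is not diagonal.
Otherwise $\Ad_U$ would preserve the algebra of diagonal matrices and permute
its minimal projections. This matrix is available, so $\dim L\geq3$. It remains
to exclude $\dim L=3$.

\emph{Step 3: dimension three.}
Suppose that $\dim L=3$. After replacing $X,Y$ by their images under a
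rotation, we have $L=\Span(I,X,Z)$. Since $\iota_L\in\Ss_2$, we get
$X\otimes X\in\Ss_2$. The projections of $\Hm$ onto $I$, $X$ and $Z$ lie in
$\Cc(1,1)$, as in (a). By subtraction from the identity, so does the projection
onto $Y$. Hence $\Ss_m$ contains every Pauli string that has a nonzero
coefficient in some element of $\Ss_m$.

Let $U\in G$ have arity $n$, and let $A$ be $UX_iU^*$ or $UZ_iU^*$. It is
available, so its Pauli strings contain no $Y$. Suppose that one of them, $P$,
differs from $I$ at two positions $j$ and $k$. Let $Q$ be the string that has
$I$ outside these positions and that, at each of them, has whichever of $X,Z$
the string $P$ does not have. Then $PQ=QP=\pm P'$, where $P'$ is $P$ with $Y$ at
positions $j$ and $k$. Distinct strings have distinct products with $Q$, so
$P'$ has a nonzero coefficient in $J_A(Q)$. Since $Q\otimes Q\in\Ss_{2n}$, fact
(c) gives
\[
J_A(Q)\otimes Q\otimes J_A(I^{\otimes n})\in\Ss_{3n},
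\qquad\text{and so}\qquad P'\otimes Q\otimes P\in\Ss_{3n}.
\]
This last string has exactly two $Y$'s. It has an even number of $X$'s, because
$P'$ and $P$ agree outside $j,k$, and each of $j,k$ contributes one $X$.
Applying the effects $I^\dagger$, $Z^\dagger$ and $(X\otimes X)^\dagger$ leaves
$Y\otimes Y\in\Ss_2$. This contradicts $Y\notin L$.

So the traceless matrix $A$ is a sum $\sum_jA_j$, where $A_j$ is traceless and
acts on qubit $j$ only. Since $A^2=I$, the cross terms $A_jA_k$ vanish, and
only one $A_j$ is nonzero. The matrices $UX_iU^*$ and $UZ_iU^*$ anticommute, so
they act on the same qubit $\pi(i)$, and they generate its full matrix algebra.
The algebras obtained for different $i$ commute, so $\pi$ is a permutation.
Thus $U$ is a permutation of wires composed with one-qubit unitaries, each of
which maps $X$ and $Z$ into $L$. This holds for all $U\in G$, so $G$ is planar,
contrary to the hypothesis.
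\end{proof}

\begin{proposition}\label{prop:span}
For every gate set, $V$ is stable under $K$ and $\Ss_n=(V^{\otimes n})^K$.
Every $K$-equivariant linear map $V^{\otimes m}\to V^{\otimes n}$ is the
restriction of an element of $\Cc(m,n)$. If $G$ is not classical, then $K$ is
the group of all elements of $\Ot$ that fix every $\Ss_n$ pointwise.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:easy} gives $\Ss_n\subseteq(V^{\otimes n})^K$. If $G$ is
classical, the states $E_x$ span $V^{\otimes n}$, and equality follows.

Suppose that $G$ is planar, and that $U\in G$ has a non-monomial factor $u$.
Applying $U$ to basis states and tracing out the other wires gives
$uZu^*\in\Ss_1$. So $\Ss_1=V$ and $\Ss_n=V^{\otimes n}$, and $K$ fixes $V$
pointwise. The only nontrivial element of $\Ot$ that does so is the reflection
in $V$. It commutes with every orthogonal map preserving $V$, and therefore
lies in $K$.

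Now suppose that $V=\Hm$. We follow Schrijver's argument \cite{Sch}. By
Lemma~\ref{lem:cup}, $\iota_\Hm\in\Ss_2$. Let $O$ be the full orthogonal group
of $\Hm$, and let $K'\supseteq K$ be the subgroup that fixes every $\Ss_n$
pointwise. It fixes $I$ and $Z$. It also fixes the tensor obtained by applying
$\Ad_U$ to one half of $\iota_\Hm^{\otimes n}$, so it commutes with $\Ad_U$.
Hence $K'=K$.

Consider the functions $\phi_{s,t}(g)=\langle t,gs\rangle$ on $O/K$, for
$s\in\Ss_m$, $t\in\Hm^{\otimes m}$ and $m\geq0$. Their span is a unital
algebra, and it separates points because $K'=K$. By the Stone--Weierstrass
theorem, it is dense in the continuous functions on $O/K$. Let
$u\in(\Hm^{\otimes n})^K$ be orthogonal to $\Ss_n$, and let
$t'\in\Hm^{\otimes n}$. With respect to Haar measure,
\[
\int_O\phi_{s,t}(g)\,\langle t',gu\rangle\,dg
=\langle t\otimes t',\Pi(s\otimes u)\rangle,
\]
where $\Pi$ is the orthogonal projection onto the $O$-invariant tensors. By the
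first fundamental theorem for the orthogonal group \cite{Weyl}, these are
spanned by the wire permutations of the tensor powers of $\iota_\Hm$. So every
such tensor $w$ lies in $\Ss_{m+n}$, and
\[
\langle w,s\otimes u\rangle=\langle(s^\dagger\otimes\id)w,u\rangle=0.
\]
Thus $\Pi(s\otimes u)=0$. The continuous function
$g\mapsto\langle t',gu\rangle$ on $O/K$ is then orthogonal to a dense subspace,
and so it vanishes. This gives $u=0$, and hence $\Ss_n=(\Hm^{\otimes n})^K$.

In all three cases $\iota_V\in\Ss_2$. If $f$ is equivariant, applying it to one
half of $\iota_V^{\otimes m}$ gives an invariant tensor, which therefore lies in
$\Ss_{m+n}$. Contracting the other half with an input, by means of
$\iota_V^\dagger$, gives an element of $\Cc(m,n)$ that restricts to $f$.
\end{proof}

\section{The reduced semantics}\label{sec:sem}

Fix a gate set $G$. We now pass to a subspace of each $A_a$ that contains what
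$G$-terms can produce, and then to a quotient that forgets what they cannot
observe.

\subsection{Types}

\begin{definition}\label{def:red}
By induction on $A$, we define an action of $K$ on $A_a$, a stable subspace
$A_a^\circ$, and an equivariant linear surjection $x\mapsto\ov x$ from
$A_a^\circ$ onto a \emph{reduced space} $\ov A_a$.
\begin{itemize}
\item For $\qubit$, both the subspace and the reduced space are $V$. For
$\one$, both are $\R$, with the trivial action. The surjections are identities.
\item For sums, the data are those of the summands. For tensors and lists, we
take the tensor products of the data of the factors.
\item On $\Lin(A_a,B_b)$, the group acts by conjugation. The subspace
$(A\loli B)^\circ_{(a,b)}$ consists of the maps $f$ that send $A_a^\circ$ into
$B_b^\circ$ and induce a map $\ov f:\ov A_a\to\ov B_b$, in the sense that
$\ov{f(x)}=\ov f(\ov x)$. The reduced space is $\Lin(\ov A_a,\ov B_b)$.
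\item On $(\oc F)_\mu$, the group acts diagonally. The subspace and the reduced
space consist of the symmetric tensors in \eqref{eq:bang}, with each $F_c$
replaced by $(F_c^\circ)^K$ and by $(\ov F_c)^K$, respectively. The surjection
acts on each factor.
\end{itemize}
\end{definition}

In the last clause, the map is onto because we can average a preimage over $K$
and then symmetrize it. In summary, the reduced spaces are those of ordinary
real linear algebra, except that
\[
\ov{\qubit}=V\qquad\text{and}\qquad
\ov{\oc F}=\bigoplus_{k\geq0}\mathrm{Sym}^k\bigl(\ov F^{\,K}\bigr).
\]
Note that $K$ fixes both $(\oc F)^\circ_\mu$ and $\ov{\oc F}_\mu$ pointwise.

\subsection{The soundness theorem}

Call a linear map $A_a\to B_b$ \emph{admissible} if it is $K$-equivariant and
lies in $(A\loli B)^\circ_{(a,b)}$. As usual, a typing context is treated as the
tensor product of its types.

\begin{proposition}\label{prop:adm}
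All entries of the denotation of a $G$-term $M$ are admissible. The matrix
$\red M$ of the induced maps is computed by the same compositional clauses as
$\den M$, read in the reduced spaces, with limits in place of suprema. All the
series and limits involved converge.
\end{proposition}

\begin{proof}
Admissible maps are closed under composition, tensor product and currying, and
$f\mapsto\ov f$ commutes with these operations. Between two given points, they
form a subspace of a finite-dimensional space. So they are closed under limits,
and $f\mapsto\ov f$ is continuous.

The monoidal and distributivity isomorphisms, the injections and projections,
evaluation, weakening, dereliction and contraction have admissible entries by
Definition~\ref{def:red}. They induce the corresponding operations on the
reduced spaces. The constants $\new$, $\meas$ and $U\in G$ are admissible by
Lemma~\ref{lem:easy}.

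For promotion, let $f:\oc\Delta\to F$ have admissible entries. The group fixes
each $(\oc\Delta)^\circ_\delta$ pointwise and $f$ is equivariant, so $f$ maps
this space into the spaces $(F^\circ_c)^K$. Hence the $k$-fold contraction
followed by $f^{\otimes k}$ maps it into $(\oc F)^\circ$. This map is
equivariant, and it induces the $k$-fold contraction followed by
$\ov f^{\,\otimes k}$.

The result now follows by induction on the typing derivation, once we check
convergence. An entry of the denotation of a conclusion is a countable sum of
maps built by the above operations from entries of the premises. By
Theorem~\ref{th:psv} the sum is finite, so it converges. For
$\mathtt{letrec}\ f\,x=M\ \mathtt{in}\ N$, the fixed point is the denotation of
$\mathtt{letrec}\ f\,x=M\ \mathtt{in}\ f$, so it is finite. Its approximants are
therefore finite as well. They are admissible by induction on the number of
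unfoldings, and they converge to it entry by entry.
\end{proof}

\begin{corollary}[Soundness]\label{cor:sound}
For every gate set $G$, if $\red M=\red N$ then $M\simeq_GN$.
\end{corollary}

\begin{proof}
By compositionality, $\red{C[M]}=\red{C[N]}$ for every $G$-context $C$. For a
program $P$, we have $\red P=\den P=\Halt(P)$.
\end{proof}

\begin{example}\label{ex:classical}
Let $G$ be classical. The terms $\lambda x.x$ and $\lambda x.\new\,(\meas\,x)$
of type $\qubit\loli\qubit$ agree on diagonal matrices, so they are
$G$-equivalent. They do not agree on any larger subspace of $\Hm$. Similarly,
each $U\in G$ has the same reduced denotation as a gate-free value
$U^{\mathrm{cl}}$, which measures its input, permutes the resulting bit strings
as $U$ does, and prepares new qubits. Replacing occurrences of $U$ by
$U^{\mathrm{cl}}$ in a $G$-program does not change its halting probability.
\end{example}

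\section{Full abstraction}\label{sec:fa}

\subsection{Terms with parameters}

Throughout this subsection, $G$ is not classical.

\begin{notation}
Some gate sends a basis state to a proper superposition. Measuring the result
gives a $G$-term that tosses a coin of some bias $\beta\in(0,1)$. For terms
$M_1,\dots,M_k$ with the same typing, $\pick(M_1,\dots,M_k)$ tosses this coin
$k$ times. It runs $M_i$ if the $i$th toss is the only head, and diverges if
there is no such $i$. Its denotation is $w_k\sum_i\den{M_i}$, where
$w_k=\beta(1-\beta)^{k-1}>0$. For $k=0$ it is $\Omega$.
\end{notation}

A \emph{parameter} is a variable of type $\oc(\one\loli\one)$. This type has one
point for each natural number, with space $\R$ and trivial action. So a
$G$-term $p_1,\dots,p_r,x:A\vdash M:B$ with parameters $p_i$ has a family of
\emph{coefficients} $\red M_m$, indexed by $m\in\N^r$. Each coefficient is a
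matrix of equivariant maps from $\ov A$ to $\ov B$. We think of the family as
the formal series $\sum_mt^m\red M_m$. By Section~\ref{sec:model}, the term
$p_i\,()$ has series $t_i$, sharing a parameter between subterms multiplies
their series, and promotion takes the tensor powers of a series. Substituting
closed values with denotations $t_i\in[0,1]$ for the parameters evaluates the
series at $t$.

\begin{definition}
$\Ee(A,B)$ is the real span of all coefficients of all such terms, for all $r$.
\end{definition}

These spaces are closed under composition, tensor product and currying. Indeed,
if two terms have disjoint parameters, then the coefficients of their composite
or tensor product are the composites or tensor products of their coefficients.
The sums involved converge by Proposition~\ref{prop:adm}. By
Proposition~\ref{prop:span}, $\Ee(\Q^m,\Q^n)$ contains all equivariant maps
$V^{\otimes m}\to V^{\otimes n}$.

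We identify a vector or a linear form on $\ov A_a$ with its extension by zero to
the other points. Let $\pi_a$ be the matrix from $\ov A$ to $\ov A$ that is the
identity at $(a,a)$ and zero elsewhere.

\begin{lemma}\label{lem:retract}
For every type $A$ and every point $a$:
\begin{enumerate}
\item[(i)] there are $n\geq0$, $d_a\in\Ee(A,\Q^n)$ and $e_a\in\Ee(\Q^n,A)$ with
$e_a\circ d_a=\pi_a$;
\item[(ii)] every $K$-invariant vector of $\ov A_a$ lies in $\Ee(\one,A)$, and
every $K$-invariant linear form on $\ov A_a$ lies in $\Ee(A,\one)$.
\end{enumerate}
\end{lemma}

\begin{proof}
First, (i) implies (ii). If $x$ is invariant, then $d_ax$ is an invariant
vector of $V^{\otimes n}$. So it lies in $\Ee(\one,\Q^n)$, and $x=e_a(d_ax)$.
Likewise $\phi=(\phi\circ e_a)\circ d_a$ for an invariant form $\phi$. We prove
(i) by induction on $A$.

For $\qubit$ and $\one$, take identities. For $A\otimes B$, take
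$d_a\otimes d_b$ and $e_a\otimes e_b$. For a sum, compose with the injection and
the projection of the relevant summand. The projection is defined by a case
analysis that diverges on the other summand. Lists are treated in the same way,
using the tensor case for the summand $A^{\otimes k}$.

Consider a point $(a,b)$ of $A\loli B$, where the maps for $a$ pass through
$\Q^m$ and those for $b$ through $\Q^n$. Let $(v_i)$ be an orthonormal basis of
$V^{\otimes m}$. For $u\in V^{\otimes m}$ and $w\in V^{\otimes n}$, define
\[
d(f)=\sum_iv_i\otimes d_bfe_av_i,\qquad
e(u\otimes w)=\bigl(x\mapsto\langle u,d_ax\rangle\,e_bw\bigr).
\]
These maps are built from $d_a,e_a,d_b,e_b$, evaluation, currying, the invariant
tensor $\sum_iv_i\otimes v_i$ and its adjoint. So they lie in $\Ee$. Moreover,
$e(d(f))=e_bd_bfe_ad_a=\pi_bf\pi_a$, as required.

Finally, consider a point $\mu=[c_1,\dots,c_k]$ of $\oc F$. A symmetric tensor
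in \eqref{eq:bang} is determined by its component at $(c_1,\dots,c_k)$. So the
dual of $\ov{\oc F}_\mu$ is spanned by the forms
$\phi_1\otimes\dots\otimes\phi_k$, where $\phi_i$ is an invariant form on
$\ov F_{c_i}$. By induction, $\phi_i\in\Ee(F,\one)$. Contraction and dereliction,
as expressed by $f:\oc F\vdash f\otimes\dots\otimes f:F^{\otimes k}$, then put
these forms in $\Ee(\oc F,\one)$.

The space $\ov{\oc F}_\mu$ itself is spanned by the vectors
\begin{equation}\label{eq:sym}
\sum_{\sigma\in\mathfrak S_k}x_{\sigma(1)}\otimes\dots\otimes x_{\sigma(k)}
\end{equation}
with $x_i\in(\ov F_{c_i})^K$, and by induction $x_i\in\Ee(\one,F)$. We show that
\eqref{eq:sym} lies in $\Ee(\one,\oc F)$ for arbitrary $x_i\in\Ee(\one,F)$. By
multilinearity, we may assume that $x_i=\red{M_i}_{m_i}$, where the terms
$M_i:F$ have only parameters as free variables, and no two share a parameter.
Take fresh parameters $p_1,\dots,p_k$, and put
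\[
W=\lambda y.\ \pick\bigl(p_1\,();M_1\,y,\ \dots,\ p_k\,();M_k\,y\bigr).
\]
This is a value whose free variables have $\oc$-types, so it can be promoted.
Before promotion, its series is $w_k\sum_it_i\sum_ms_i^m\red{M_i}_m$, where $s_i$
is the tuple of formal variables for $M_i$. Consider the coefficient of
$t_1\cdots t_k\,s_1^{m_1}\cdots s_k^{m_k}$ in the $j$th tensor power of this
series. It is zero for $j\neq k$, and for $j=k$ it is a positive multiple of
\eqref{eq:sym}.

Thus all vectors of $\ov{\oc F}_\mu$, and all forms on it, lie in $\Ee$. Choose
a basis $(v_j)$ with dual basis $(\psi_j)$, and distinct bit strings $z_j$ of a
common length $n$. Then $d=\sum_jE_{z_j}\circ\psi_j$ and
$e=\sum_jv_j\circ E_{z_j}^\dagger$ satisfy $e\circ d=\pi_\mu$.
\end{proof}

\begin{theorem}[Full abstraction of the reduced semantics]\label{th:fa}
Let $G$ be any non-classical gate set. For all $G$-terms $\Gamma\vdash M,N:A$,
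\[
M\simeq_GN\quad\Longleftrightarrow\quad\red M=\red N.
\]
\end{theorem}

\begin{proof}
One direction is Corollary~\ref{cor:sound}. Conversely, let $M\simeq_GN$.
Abstracting the variables of $\Gamma$ preserves equivalence and is injective on
reduced denotations, so we may assume that $M$ and $N$ are closed.

Let $p_1,\dots,p_r,x:A\vdash T:\one$ be a $G$-term with parameters. For each
$j\geq0$ there is a closed $G$-value of type $\one\loli\one$ with denotation
$\beta^j$. Substituting such values for the parameters turns $(\lambda x.T)\,[\ ]$
into a $G$-context. By adequacy,
\[
\sum_mt^m\,\red T_m\circ\red M=\sum_mt^m\,\red T_m\circ\red N
\qquad\text{for all }t\in\{\beta^j:j\geq0\}^r.
\]
The coefficients of these series are nonnegative, because they are entries of
denotations of terms of type $\one$. The series converge at $t=(1,\dots,1)$,
where they are halting probabilities. The numbers $\beta^j$ accumulate at $0$,
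so the identity theorem, applied to one variable at a time, shows that the
coefficients agree.

Hence $\phi\circ\red M=\phi\circ\red N$ for all $\phi\in\Ee(A,\one)$. At each
point $a$, the vector $\red M_a-\red N_a$ is $K$-invariant, and by
Lemma~\ref{lem:retract} every invariant form vanishes on it. Averaging an
arbitrary form over $K$ does not change its value on this vector, so the vector
is zero.
\end{proof}

\subsection{Full abstraction of the original model}

One family of terms detects the dimensions of all the spaces $\Ss_n$.

\begin{lemma}\label{lem:alt}
Let $G$ be non-classical, $n\geq1$ and $k\geq2$. There are $G$-terms
$\mathbf{even}_{n,k}$ and $\mathbf{odd}_{n,k}$, with the same typing, such that:
\begin{enumerate}
\item[(i)] their denotations in the original model are equal if and only if
$4^n<k$;
\item[(ii)] for every $G'\supseteq G$, they are $G'$-equivalent if and only if
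$\dim\Ss_n(G')<k$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the context $f_1,\dots,f_k:\oc(\one\loli\Q^n)$, let $\mathbf{even}_{n,k}$
apply $\pick$ to the terms
\[
f_{\sigma(1)}\,()\otimes\dots\otimes f_{\sigma(k)}\,(),
\]
where $\sigma$ ranges over the even permutations. Define $\mathbf{odd}_{n,k}$ in
the same way with the odd permutations. Each term calls every $f_i$ once, so its
denotation has a single nonzero entry. The two entries differ by a nonzero
multiple of the antisymmetrizer $\sum_\sigma\sgn(\sigma)\,\sigma$ on
$(\Hm^{\otimes n})^{\otimes k}$.

For a subspace $L\subseteq\Hm^{\otimes n}$, the antisymmetrizer vanishes on
$L^{\otimes k}$ exactly when $\dim L<k$. This gives (i). In the reduced
semantics for $G'$, the degree-one part of $\oc(\one\loli\Q^n)$ is
$(V(G')^{\otimes n})^{K(G')}=\Ss_n(G')$. So (ii) follows from
Theorem~\ref{th:fa}.
\end{proof}

\begin{theorem}[Exact criterion]\label{th:criterion}
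For every gate set $G$, the following are equivalent.
\begin{enumerate}
\item[(i)] The model of Pagani, Selinger and Valiron is fully abstract for $G$.
\item[(ii)] The one-qubit states prepared by circuits over $G$ span $\Hm$.
\item[(iii)] Some gate of $G$ is not monomial, and $K(G)$ is trivial.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). By Example~\ref{ex:classical}, $G$ is not classical. The terms
$\mathbf{even}_{1,4}$ and $\mathbf{odd}_{1,4}$ have different denotations, so
they are not equivalent. Lemma~\ref{lem:alt} gives $\dim\Ss_1=4$, which is (ii).

Assume (ii). Since $\Ss_1=V^K$, we have $V=\Hm$ and $K$ is trivial, which gives
(iii).

Assume (iii). Then $G$ is not planar, since the symmetry group of a planar set
contains a reflection. So $V=\Hm$ and $K$ is trivial. The reduced semantics is
then the original one, and (i) is Theorem~\ref{th:fa}.
\end{proof}

\begin{corollary}\label{cor:linear}
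The model is fully abstract for $G$ on all judgements whose context and result
type contain no $\oc$ if and only if $G$ is neither classical nor planar.
\end{corollary}

\begin{proof}
If $V=\Hm$, then Definition~\ref{def:red} changes nothing at such types, and
Theorem~\ref{th:fa} applies. For classical $G$, use
Example~\ref{ex:classical}. For planar $G$, replace each $f_i\,()$ in
$\mathbf{even}_{1,4}$ and $\mathbf{odd}_{1,4}$ by a variable $x_i:\qubit$. The
antisymmetrizer vanishes on $V^{\otimes4}$ but not on $\Hm^{\otimes4}$.
\end{proof}

\begin{example}
The model is fully abstract for the single gate $SH$, and hence for every gate
set that contains it or that contains both $H$ and $S$. It is not fully abstract
for any set of real gates, nor for any set of gates that preserve the parity of
the Hamming weight. For the Toffoli and Hadamard gates, it is fully abstract at
types without $\oc$. The two terms of the introduction show that this fails at
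$\oc(\one\loli\qubit)\loli\one$: they agree on $\Span(I,X,Z)^{\otimes2}$, and so
have the same reduced denotation.
\end{example}

\section{Adding gates}\label{sec:add}

Let $G\subseteq G'$. The extension is \emph{conservative for $\simeq$} if
$\simeq_G$ and $\simeq_{G'}$ agree on $G$-terms, and similarly for $\lesssim$.

\subsection{Observational equivalence}

\begin{theorem}\label{th:cons}
The extension $G\subseteq G'$ is conservative for $\simeq$ if and only if either
both sets are classical, or neither is classical and
$(V(G),K(G))=(V(G'),K(G'))$.
\end{theorem}

\begin{proof}
If both sets are classical, then by Example~\ref{ex:classical} the gates of a
$G'$-context can be removed without changing any halting probability. If only
$G$ is classical, the two terms of that example are $G$-equivalent, but by
Theorem~\ref{th:fa} they are not $G'$-equivalent.

Suppose that neither set is classical. If the invariants agree, then so do the
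reduced semantics, and Theorem~\ref{th:fa} applies. Otherwise
$\Ss_n(G)\subsetneq\Ss_n(G')$ for some $n\geq1$. Indeed, the spaces $\Ss_n$
determine $K$ by Proposition~\ref{prop:span}, and they determine $V$ because
$\iota_V\in\Ss_2\subseteq V\otimes V$. Put $k=\dim\Ss_n(G)+1$. By
Lemma~\ref{lem:alt}, $\mathbf{even}_{n,k}$ and $\mathbf{odd}_{n,k}$ are
$G$-equivalent but not $G'$-equivalent.
\end{proof}

Up to a rotation about the $Z$ axis, gate sets thus fall into the classes
\[
\text{classical},\qquad\text{planar},\qquad
\mathbb Z_m,\quad\mathbb D_m\ \ (m\geq1),\qquad\mathrm{SO}(2),\qquad\Ot,
\]
where the groups refer to the case $V=\Hm$. By Example~\ref{ex:groups}, every
class is inhabited.

\subsection{The observational preorder}

One might hope that the same two invariants govern the preorder. We show that
they do not, and give the exact condition. We first need a context lemma.

\begin{lemma}\label{lem:context}
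Let $G$ be any gate set, and let $M=\lambda f.M_0$ and $N$ be closed $G$-values
of type $\oc F\loli\one$. If $\Halt(MW)\leq\Halt(NW)$ for all closed $G$-values
$W:\oc F$, then $M\lesssim_GN$.
\end{lemma}

\begin{proof}
Let $h$ be a variable of type $\oc(\oc F\loli\one)$. Let $P$ be a $G$-term of
type $\one$ whose free variables, apart from $h$, are qubits in a joint state
$q$. Write $P_M$ and $P_N$ for the results of substituting $M$ and $N$ for $h$,
and $\Halt_k$ for the probability of halting within $k$ steps. We prove
\[
\Halt_k(q,P_M)\leq\Halt(q,P_N)
\]
by induction on $k$. Taking $P=C[h]$ then gives the lemma.

The claim is clear if $P$ is a value or if $k=0$. If the next step is not a call
of $h$, both sides make the same step with the same probabilities, and the
induction hypothesis applies.

Otherwise $P=E[h\,W]$, for an evaluation context $E$ and a value $W:\oc F$. By
the promotion rule, $W$ has no free qubit variables. So the call acts only on
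qubits that it creates. By linearity, it has measured all of them when it
returns $()$, and it leaves $q$ unchanged. Therefore
\begin{align*}
\Halt_k(q,P_M)
&\leq\Halt_{k-1}\bigl(M_0\{W/f\}_M\bigr)\cdot\Halt_{k-1}\bigl(q,E[()]_M\bigr)\\
&\leq\Halt(M\,W_N)\cdot\Halt\bigl(q,E[()]_N\bigr)\\
&\leq\Halt(N\,W_N)\cdot\Halt\bigl(q,E[()]_N\bigr)=\Halt(q,P_N),
\end{align*}
where the second line uses the induction hypothesis twice.
\end{proof}

Say that an $n$-qubit gate $U\in G'$ is \emph{approximable over $G$} if there
are closed $G$-values of type $\Q^n\loli\Q^n$ whose denotations converge to
$\Ad_U$ on $V(G')^{\otimes n}$. These values may use ancillas, measurement and
recursion. When $V(G')=\Hm$, this is ordinary convergence of superoperators.

\begin{theorem}\label{th:preorder}
The extension $G\subseteq G'$ is conservative for $\lesssim$ if and only if
every gate of $G'$ is approximable over $G$.
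\end{theorem}

\begin{proof}
Suppose first that $G$ is classical. If $G'$ is classical too, both conditions
hold by Example~\ref{ex:classical}. If it is not, the first condition fails by
Theorem~\ref{th:cons}. The second also fails, because $G$-values preserve
diagonal matrices. From now on $G$ is not classical, and we use the reduced
semantics for $G'$.

\emph{Sufficiency.} Let $M\lesssim_GN$, and let $C$ be a $G'$-context. Replace
its gates $U_1,\dots,U_r$ by variables of $\oc$-type, and substitute closed
$G'$-values $\Phi=(\Phi_1,\dots,\Phi_r)$ for these variables. By the formula for
promotion, the context filled with $M$ then halts with probability
$\sum_ka_k(\Phi)$, where $a_k$ is a homogeneous polynomial of degree $k$ in the
reduced denotations of the $\Phi_i$. Each $a_k(\Phi)$ lies in $[0,1]$. Define
$b_k$ in the same way for $N$.

Let $\Phi^{(j)}$ be tuples of $G$-values converging to $U=(U_1,\dots,U_r)$. Fix
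$l\geq1$ and put $s=1-\beta^l$. Using $l$ coin tosses, we can modify each value
so that its denotation is multiplied by $s$. The resulting contexts are
$G$-contexts, so
\[
\sum_ks^ka_k(\Phi^{(j)})\leq\sum_ks^kb_k(\Phi^{(j)}).
\]
Both series are dominated by $\sum_ks^k$, so we may let $j\to\infty$. Then we
let $l\to\infty$. Monotone convergence gives $\sum_ka_k(U)\leq\sum_kb_k(U)$,
that is, $\Halt(C[M])\leq\Halt(C[N])$.

\emph{Necessity.} Suppose that the extension is conservative for $\lesssim$. It
is then conservative for $\simeq$, so by Theorem~\ref{th:cons} the two sets have
the same $V$ and $K$. Suppose that $U\in G'$ is not approximable, and let
$F=\Q^n\loli\Q^n$ be its type. Let $\mathcal D\subseteq\ov F^{\,K}$ be the
closure of the set of reduced denotations of closed $G$-values of type $F$. It
contains $0$ but not $\red U$. It is bounded, since by adequacy these completely
positive maps send each basis state to a matrix of trace at most $1$. It is
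convex, since the events determined by finitely many coin tosses have
probabilities dense in $[0,1]$. So some invariant linear form strictly separates
$\red U$ from the compact set $\mathcal D$.

Let $\iota=\sum_iv_i\otimes v_i$, for an orthonormal basis of $V^{\otimes n}$.
Every invariant form on $\ov F$ can be written
$\Phi\mapsto\langle z,(\Phi\otimes\id)\iota\rangle$ with $z$ invariant. By
Proposition~\ref{prop:span}, $\iota$ and $z^\dagger$ are linear combinations of
circuits. So the form is a linear combination of reduced denotations of closed
$G$-terms of type $F\loli\one$. By compactness, we may take the coefficients and
the separating threshold to be rational. We clear denominators and move the
negative terms to the other side. This gives closed $G$-terms $T_i$ and $T'_j$,
possibly repeated, and an integer $c$, such that
\begin{equation}\label{eq:sep}
\sum_i\red{T_i}(\Phi)\leq\sum_j\red{T'_j}(\Phi)+c
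\end{equation}
holds for all $\Phi\in\mathcal D$ and fails for $\Phi=\red U$. Taking $\Phi=0$
shows that $c\geq0$. Define two values of type $\oc F\loli\one$ by
\[
M=\lambda f.\ \pick(T_1f,T_2f,\dots),\qquad
N=\lambda f.\ \pick(T'_1f,T'_2f,\dots,\underbrace{(),\dots,()}_{c}),
\]
padding the two lists with $\Omega$ to the same length. By \eqref{eq:sep} and
Lemma~\ref{lem:context}, $M\lesssim_GN$. But $\Halt(MU)>\Halt(NU)$, which
contradicts conservativity.
\end{proof}

\begin{example}
Let $G'$ be the set of all unitaries. The Clifford$+T$ gates approximate every
unitary up to a phase \cite{NC}, so they induce the same equivalence and the
same preorder as $G'$. The Clifford gates induce the same equivalence as $G'$,
by Theorem~\ref{th:cons}, but a different preorder. Indeed, a Clifford program
started in a stabilizer state stays in stabilizer states. By adequacy, its
output is a mixture of such states, so it cannot approximate the $T$ gate on
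the input $H\ket0$.
\end{example}

\section{Conclusion}

We have strengthened the adequacy theorem for the quantitative model to a
necessary and sufficient condition for full abstraction, and given a fully
abstract semantics for every gate set that can create a superposition. For these
gate sets, observational equivalence at all types depends only on the space $V$
and the group $K$. The preorder depends on which operations the gates can
approximate.

Theorem~\ref{th:fa} does not extend to classical gate sets, where the calculus
is deterministic. There, Lemma~\ref{lem:context} shows that $\lambda f.f\,()$
and $\lambda f.(f\,();f\,())$ are equivalent at type
$\oc(\one\loli\one)\loli\one$, although their reduced denotations differ. What
remains in that case is the full abstraction problem for a deterministic
sequential language, which we have not addressed. Nor have we characterized the
image of the interpretation, the other question raised in \cite{PSV}.

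\end{document}
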